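\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{On extending diffeomorphisms to $4$--dimensional compression bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every diffeomorphism of the positive boundary of a $4$--dimensional compression body extends to the compression body, provided that the negative boundary is irreducible. This contains Laudenbach and Po\'enaru's theorem on $1$--handlebodies and its relative version due to Moussard. Given the classical theorems of Alexander, Smale and Cerf, the proof consists of one handle cancellation and one innermost disk induction.
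\end{abstract}

\maketitle

\section{Introduction}

Laudenbach and Po\'enaru proved in \cite{LP} that there is only one way to glue a $4$--dimensional $1$--handlebody along its boundary: all diffeomorphisms of the boundary extend to the interior. This is why the $3$-- and $4$--handles can be left out of the Kirby diagram of a closed $4$--manifold, and why such a manifold can be recovered from a trisection diagram. For manifolds with boundary, the pieces of a trisection are compression bodies (see also \cite{CGPC}), and the corresponding statement is the following theorem of Moussard \cite[Theorem~4.4]{Mou}.

\begin{theo}[Corollary~\ref{cor:rel}]
Let $P$ be a compact oriented surface, no component of which is a $2$--sphere, and let $V$ be a $4$--dimensional compression body with negative boundary $P\times I$. Then every diffeomorphism of $\partial_+V$ extends to a diffeomorphism of $V$.
\end{theo}

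When $P$ is empty, this is Laudenbach--Po\'enaru's theorem. In \cite{Mou}, the diffeomorphism is required to preserve a sutured decomposition of $\partial(\partial_+V)$; we will not need this assumption.

The purpose of this note is to give a short proof. Seen upside down, $V$ is built on $\partial_+V$ from $3$--handles, attached along a system of spheres, and $4$--handles. A $3$--handle attached along a sphere that bounds a ball is cancelled by a $4$--handle. Since $P\times I$ is irreducible, this lets us add any disjoint sphere to the system without changing $V$. It also lets us compress a sphere of the system along a disk, because this amounts to adding two spheres and removing one. An innermost disk induction then relates the system to its image under the diffeomorphism. Only the irreducibility of $P\times I$ matters, so we get a more general result.

\begin{theo}[Theorem~\ref{th:main}]
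Let $V$ and $V'$ be $4$--dimensional compression bodies with irreducible negative boundaries. Then every diffeomorphism $\partial_+V\to\partial_+V'$ extends to a diffeomorphism $V\to V'$.
\end{theo}

The proof in \cite{LP} depends on Laudenbach's work on homotopy and isotopy of spheres in $3$--manifolds \cite{Lau}. The proof in \cite{Mou} depends on the uniqueness, up to isotopy, of minimal genus sutured Heegaard splittings of $\partial_+V$, which is derived from a strong Haken theorem. We neither use nor reprove these results. Like the earlier proofs, ours uses Cerf's theorem $\Gamma_4=0$, which is the case $V=B^4$ of the statement.

The closest earlier argument is that of Meier and Scott \cite{MS}. They prove an equivariant Laudenbach--Po\'enaru theorem for $1$--handlebodies, and the trivial group gives a new proof of the classical theorem. The idea of comparing two fillings through disjoint sphere systems, with redundant spheres allowed, is in their paper. They look for a third system, disjoint from the two given ones and still cutting the boundary into punctured $3$--spheres. They then construct balls bounded by this system in each filling, and show that these balls cut the filling into $4$--balls. Here a single cancellation lemma replaces these steps: it identifies the fillings and, as a by-product, shows that each new system is again complete. The same lemma handles the relative case, which is not considered in \cite{MS}. We also note that one intermediate system does not suffice in general (Example~\ref{ex:chain}).

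The surgery on spheres that we use is the familiar one from the uniqueness of the prime decomposition \cite{Mil}, in the form given by Hatcher \cite[Section~1.1]{Hat}. Up to inessential spheres, our complete systems are the separating systems of Boyd, Bregman and Steinebrunner \cite{BBS}, who obtain much finer information about them. Theorem~\ref{th:main} is an analogue of the uniqueness of Bonahon's characteristic compression body \cite{Bon}. A related uniqueness result for $3$--handles attached to a closed $3$--manifold $M'\sharp(\sharp^kS^1\times S^2)$, with $M'$ irreducible, is given by Horvat and Jab{\l}onowski \cite{HJ}. Finally, orientations play no role in Theorem~\ref{th:main}, so it also contains the non-orientable Laudenbach--Po\'enaru theorem of Miller and Naylor \cite{MN}.

\subsection*{Plan of the paper}
In Section~\ref{sec:fill}, we associate a $4$--manifold with a sphere system and prove that all complete systems give the same one. In Section~\ref{sec:ext}, we deduce the extension theorems and give two examples that mark the limits of the argument.

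\subsection*{Conventions}
Manifolds and maps are smooth, and $I=[0,1]$. The corners of $P\times I$ and those created by attaching handles are rounded. A $3$--manifold, possibly disconnected or empty, is \emph{irreducible} if every $2$--sphere embedded in its interior bounds a $3$--ball.

\section{Fillings defined by sphere systems}\label{sec:fill}

\subsection{Classical results}

Besides transversality, isotopy extension and the uniqueness of collars and tubular neighborhoods, we use the following three results.

\begin{theorem}[Alexander, see {\cite[Theorem~1.1]{Hat}}]\label{th:Alex}
The manifolds $\R^3$ and $S^3$ are irreducible.
\end{theorem}

\begin{theorem}[Smale \cite{Sma} and Munkres \cite{Mun} for $n=2$, Cerf \cite{Cerf} for $n=3$]\label{th:Cerf}
For $n=2,3$, every diffeomorphism of $S^n$ extends to a diffeomorphism of $B^{n+1}$.
\end{theorem}

\begin{theorem}[Handle cancellation, see {\cite[Proposition~4.2.9]{GS}}]\label{th:cancel}
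Let $h$ be a $3$--handle attached to a $4$--manifold $X$. Let $h'$ be a $4$--handle attached to $X\cup h$ along a $3$--sphere that contains exactly one of the two points of the belt sphere of $h$. Then $h\cup h'$ is a $4$--ball attached to $X$ along a $3$--ball. In particular, there is a diffeomorphism $X\cup h\cup h'\to X$ which is the identity outside a small neighborhood of $h\cup h'$.
\end{theorem}

\subsection{Uniqueness of the filling}

Fix a compact $3$--manifold $M$. A \emph{sphere system} is a finite, possibly empty, union $S$ of disjoint $2$--spheres embedded in the interior of $M$. The spheres may be inessential or parallel. We write $M_S$ for the manifold obtained by cutting $M$ along $S$ and capping each new boundary sphere with a $3$--ball.

\begin{definition}
The \emph{trace} $T(S)$ is obtained from $M\times I$ by attaching a $3$--handle along each sphere of $S\times\{1\}$; it is a cobordism from $M=M\times\{0\}$ to $M_S$. The \emph{filling} $W(S)$ is obtained from $T(S)$ by attaching a $4$--handle along each component of $M_S$ that is diffeomorphic to $S^3$. The system $S$ is \emph{complete} if $M_S$ is irreducible.

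We write $W(S)\cong W(S')$ if there is a diffeomorphism $W(S)\to W(S')$ which is the identity on $M$ and on a neighborhood of $\partial M\times I$.
\end{definition}

Up to $\cong$, the filling $W(S)$ depends only on the isotopy class of $S$. Indeed, two attaching maps $S^2\times[-1,1]\to M$ for the same sphere differ, up to isotopy, by a map $f\times(\pm\id)$ with $f$ a diffeomorphism of $S^2$. Two attaching maps for a $4$--handle differ by a diffeomorphism of $S^3$. In both cases, the difference extends over the handle by Theorem~\ref{th:Cerf}.

The part of $\partial W(S)$ opposite to $M$ is $M_S$ with its $S^3$--components removed. Since $S^3$ is irreducible, we see that
\begin{equation}\tag{$*$}\label{eq:complete}
\text{if $S$ is complete and $W(S)\cong W(S')$, then $S'$ is complete.}
\end{equation}

\begin{lemma}\label{lemma:cancel}
Let $S$ be a sphere system and let $\sigma$ be a sphere in the interior of $M$, disjoint from $S$. If $\sigma$ bounds a ball in $M_S$, then $W(S\cup\sigma)\cong W(S)$.
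\end{lemma}
\begin{proof}
The trace $T(S\cup\sigma)$ is $T(S)\cup h$, where $h$ is a $3$--handle attached along $\sigma\subset M_S$. The ball bounded by $\sigma$ and one of the two caps coming from $h$ form a component of $M_{S\cup\sigma}$. This component is a $3$--sphere by Theorem~\ref{th:Cerf}, and it contains exactly one point of the belt sphere of $h$. Hence the $4$--handle $h'$ attached along it cancels $h$. This gives a diffeomorphism $T(S\cup\sigma)\cup h'\to T(S)$ which is the identity on $M$ and near $\partial M\times I$. Filling the remaining $3$--spheres on both sides yields the result.
\end{proof}

\begin{corollary}\label{cor:add}
If a sphere system $R$ contains a complete system $S$, then $W(R)\cong W(S)$.
\end{corollary}
\begin{proof}
Add the spheres of $R\setminus S$ one at a time. At each step the current system is complete, so Lemma~\ref{lemma:cancel} applies, and the enlarged system is complete by \eqref{eq:complete}.
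\end{proof}

\begin{proposition}\label{prop:unique}
If $S$ and $S'$ are complete sphere systems in $M$, then $W(S)\cong W(S')$.
\end{proposition}
\begin{proof}
Make $S$ and $S'$ transverse and argue by induction on the number $n$ of circles in $S\cap S'$. If $n=0$, Corollary~\ref{cor:add} gives $W(S)\cong W(S\cup S')\cong W(S')$.

If $n>0$, an innermost circle of $S\cap S'$ in $S'$ bounds a disk $D\subset S'$ whose interior is disjoint from $S$. Let $\sigma$ be the sphere of $S$ that contains $\partial D$. Take a thin collar $\sigma\times I$ of $\sigma=\sigma\times\{0\}$, on the side from which $D$ reaches $\sigma$, meeting $S'$ along $(\sigma\cap S')\times I$. Attach to this collar a thin $2$--handle $H\subset M$ whose core is the part of $D$ outside the collar. The resulting region $Y$ is bounded by $\sigma$ and two new spheres $\sigma_1$ and $\sigma_2$, both disjoint from $S$; see Figure~\ref{fig:surgery}. Set
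\[S_1=(S\setminus\sigma)\cup\sigma_1\cup\sigma_2.\]
The circles of $(\sigma_1\cup\sigma_2)\cap S'$ are the parallel copies of the circles of $\sigma\cap S'$ other than $\partial D$. Thus $S_1$ meets $S'$ transversely along $n-1$ circles.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.7]
 \draw[thick,fill=gray!25] (0,0) ellipse (3 and 1.6);
 \draw[thick,fill=white] (0.35,1.2) .. controls (3.3,1.1) and (3.3,-1.1) .. (0.35,-1.2) -- cycle;
 \draw[thick,fill=white] (-0.35,1.2) .. controls (-3.3,1.1) and (-3.3,-1.1) .. (-0.35,-1.2) -- cycle;
 \draw[red,thick] (0,-1.6) -- (0,1.6);
 \draw[red,dashed] (0,1.6) -- (0,2.2) (0,-1.6) -- (0,-2.2);
 \draw (0,2.1) node[right] {$S'$};
 \draw (3,0) node[right] {$\sigma$};
 \draw (-2.5,0) node[right] {$\sigma_1$};
 \draw (2.5,0) node[left] {$\sigma_2$};
\end{tikzpicture}
\caption{Schematic of the region $Y$ (shaded). The solid vertical segment represents $D$.}\label{fig:surgery}
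\end{figure}

In $M_{S_1}$, the region $Y$ is capped with balls along $\sigma_1$ and $\sigma_2$. These two balls are joined by $H$, now seen as a $1$--handle, and together with $H$ they form a ball with boundary $\sigma\times\{1\}$. Hence $\sigma$ bounds a ball in $M_{S_1}$. By Corollary~\ref{cor:add} and Lemma~\ref{lemma:cancel},
\[W(S)\cong W(S\cup\sigma_1\cup\sigma_2)=W(S_1\cup\sigma)\cong W(S_1).\]
In particular $S_1$ is complete by \eqref{eq:complete}, and $W(S_1)\cong W(S')$ by induction.
\end{proof}

\section{Diffeomorphisms of compression bodies}\label{sec:ext}

\subsection{The extension theorems}

\begin{definition}\label{def:comp}
Let $N$ be a compact $3$--manifold, possibly empty, with no $S^3$--component. Start with the disjoint union of $N\times I$ and finitely many $4$--balls. Attach $1$--handles along the interior of $N\times\{1\}$ and the boundaries of the balls, and call the result $\widetilde V$. Collapsing $\partial N\times I$ along the $I$--factor gives a \emph{$4$--dimensional compression body} $V$. Its \emph{negative boundary} is $\partial_-V=N\times\{0\}$, and its \emph{positive boundary} $\partial_+V$ is the closure of the rest of $\partial V$.
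\end{definition}

This includes the $1$--handlebodies, for which $N$ is empty, and the $P$--based hyper compression bodies of \cite{Mou}, for which $N=P\times I$.

Let $M=\partial_+V$ and let $S\subset M$ be the union of the belt spheres of the $1$--handles. Then $M_S$ is the disjoint union of $N$ and the boundaries of the $4$--balls. Turning the handle decomposition upside down identifies $\widetilde V$ with $W(S)$, and $S$ is complete if $N$ is irreducible.

The smooth structure of $V$ along the collapsed boundary is the usual one. Choose a function $\rho\colon M\to I$ which has $\partial M$ as its regular zero set. Near $\partial M\times I$, the collapse is the map $(x,t)\mapsto(x,t\rho(x))$ onto the wedge $\{(x,s)\mid 0\leq s\leq\rho(x)\}$.

\begin{theorem}\label{th:main}
Let $V$ and $V'$ be $4$--dimensional compression bodies with irreducible negative boundaries. Then every diffeomorphism $\varphi\colon\partial_+V\to\partial_+V'$ extends to a diffeomorphism $V\to V'$.
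\end{theorem}
\begin{proof}
Write $\widetilde V=W(S)$ and $\widetilde V'=W(S')$, where $S$ and $S'$ are complete systems in $M=\partial_+V$ and $M'=\partial_+V'$ respectively. The system $\varphi(S)$ is complete in $M'$. Build $W(\varphi(S))$ by transporting the attaching maps of $W(S)$ with $\varphi$. Then $\varphi\times\id$ extends, by the identity on the handles, to a diffeomorphism $W(S)\to W(\varphi(S))$. By Proposition~\ref{prop:unique}, $W(\varphi(S))\cong W(S')$. Composing, we get a diffeomorphism $\widetilde V\to\widetilde V'$ which equals $\varphi$ on $M$ and $\varphi\times\id$ near $\partial M\times I$.

It descends to the collapsed manifolds. If $\rho$ and $\rho'$ define the wedges of $V$ and $V'$, the induced map near $\partial M$ is $(x,s)\mapsto(\varphi(x),u(x)s)$, where $u=(\rho'\circ\varphi)/\rho$. The function $u$ is smooth and positive up to $\partial M$, because $\rho'\circ\varphi$ and $\rho$ both vanish to first order there. Hence the induced map $V\to V'$ is a diffeomorphism.
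\end{proof}

\begin{corollary}[Laudenbach--Po\'enaru]
Every diffeomorphism of the boundary of a $4$--dimensional $1$--handlebody extends to the handlebody.
\end{corollary}
\begin{proof}
The negative boundary is empty, hence irreducible.
\end{proof}

\begin{corollary}[Moussard]\label{cor:rel}
Let $P$ be a compact oriented surface, no component of which is a $2$--sphere, and let $V$ be a $4$--dimensional compression body with negative boundary $P\times I$. Then every diffeomorphism of $\partial_+V$ extends to a diffeomorphism of $V$.
\end{corollary}
\begin{proof}
We only have to recall why $P\times I$ is irreducible. The interior of each component has universal cover $\R^3$. An embedded sphere lifts to $\R^3$, where it bounds a ball $B$ by Theorem~\ref{th:Alex}. If $g$ is a non-trivial deck transformation, the spheres $\partial B$ and $g(\partial B)$ are disjoint, so $B$ and $g(B)$ are disjoint or nested. They cannot be nested, since $g$ or $g^{-1}$ would then have a fixed point by Brouwer's theorem. Hence $B$ projects injectively onto a ball bounded by the given sphere.
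\end{proof}

\subsection{Two examples}

Neither example is used in the proofs above. The first one shows that spheres must be excluded from $P$ in Corollary~\ref{cor:rel}. A related example, due to Gay and concerning trisection diagrams, is discussed in \cite[Section~4.3]{Mou}.

\begin{example}
Let $V$ have negative boundary $S^2\times I$, one $1$--handle and no $4$--ball. Then $M=\partial_+V$ is $S^1\times S^2$ with two open balls removed, and $H_1(M)\cong H_1(V)\cong\Z$. Let $\varphi$ be a diffeomorphism of $M$, equal to the identity on $\partial M$, obtained by dragging one of the balls once around the $S^1$--factor. It acts trivially on $H_1(M)$. Join the two components of $\partial M$ by an arc $\alpha\subset M$, and close it up with an arc in $\partial_-V$. Since $\partial_-V$ is simply connected, the class of this loop in $H_1(V)$ depends only on $\alpha$. An extension of $\varphi$ would preserve $\partial_-V$ and act trivially on $H_1(V)$, so $\alpha$ and $\varphi(\alpha)$ would define the same class. But these classes differ by a generator, so $\varphi$ does not extend.
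\end{example}

The second example shows that the sequence of systems in the proof of Proposition~\ref{prop:unique} cannot be replaced by a single complete system disjoint from both $S$ and $S'$. Such a system is invoked in the proof of Theorem~4.1 in the arXiv version of \cite{MS}.

\begin{example}\label{ex:chain}
In $M=\sharp^2(S^1\times S^2)$, let $S$ be the standard pair of non-separating spheres, with classes $a,b\in H_2(M)$. Three handle slides give a pair $S'$ with classes $a$ and $b+3a$. Each pair cuts $M$ into a $3$--sphere with four punctures. Hence a sphere disjoint from both pairs has class
\[pa+qb=p'a+q'(b+3a),\qquad p,q,p',q'\in\{-1,0,1\}.\]
This forces $q=q'$ and $p-p'=3q$, so $q=0$. On the other hand, a complete system cuts $M$ into punctured $3$--spheres by Proposition~\ref{prop:unique}, so its spheres generate $H_2(M)$. Therefore no complete system is disjoint from both $S$ and $S'$.
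\end{example}

\end{document}
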